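\documentclass[a4paper,oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A short proof of the phase transition in the Constrained-degree percolation model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every bond of the square lattice makes one attempt to open, at an independent uniform time in $[0,1]$, and the attempt fails if one of its end-vertices already has three open bonds. De Lima, Sanchis, dos Santos, Sidoravicius and Teodoro proved that the critical time of this model lies strictly between $\frac12$ and $1$. We give a short proof of their theorem, with explicit bounds on both sides. The upper bound comes down to the Cauchy--Schwarz inequality and the fact that $3<\sqrt{10}$. The lower bound follows from Harris' theorem by a direct comparison, without the theory of enhancements.
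\end{abstract}
{\footnotesize Keywords: constrained degree percolation; phase transition; Peierls argument\\
MSC numbers: 60K35, 82B43}

\section{Introduction and main result}

Let $\LL^2=(\Z^2,\E)$ be the square lattice and let $(U_e)_{e\in\E}$ be independent random variables, uniform in $[0,1]$, which we call {\em clocks}. All bonds start closed. The bond $e$ opens at time $U_e$ unless one of its end-vertices already has three open bonds, and its state never changes afterwards. This is the Constrained-degree percolation model with constraint $3$. It is due to Teodoro \cite{Te}, who proved that it percolates at time $1$.

The phase transition on $\LL^2$ was established by de Lima, Sanchis, dos Santos, Sidoravicius and Teodoro \cite{LSSST}. Later, upper bounds on the critical time in dimensions $d\geq3$ were obtained in \cite{HL}, random constraints were studied in \cite{SSS}, and the transition was shown to be sharp in \cite{HS}.

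We write $P$ for the law of the clocks, $E$ for its expectation and $\omega_t\in\{0,1\}^{\E}$ for the configuration at time $t$, where $1$ means open. To see that $\omega_t$ is well defined, note that the state of $e$ depends only on the bonds reached from $e$ along sequences of adjacent bonds with decreasing clocks. The expected number of such sequences with $n$ bonds is at most $6^{n-1}/n!$, so almost surely only finitely many bonds are involved. This construction also shows that the law of $\omega_t$ is translation invariant.

Let $\theta(t)$ be the probability that the open cluster of the origin in $\omega_t$ is infinite, and let $t_c=\sup\{t\in[0,1];\ \theta(t)=0\}$. The main result of \cite{LSSST}, Theorem 1 there, states that $\frac12<t_c<1$. We prove it in the following explicit form.

\begin{theorem}\label{main}
On the square lattice with constraint $3$, the critical time satisfies
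\[\frac12+2^{-23}\leq t_c\leq\frac23+\frac1{\sqrt{10}}<0.983.\]
\end{theorem}

Like the proof in \cite{LSSST}, which builds on \cite{Te}, our proof of the upper bound is a Peierls argument that compares the clock of a closed bond with the clocks next to it. In \cite{LSSST} the contours are sorted by three parameters and their bonds into three classes. Overlapping neighborhoods are handled by a case analysis that ends in a count among $9!$ orderings, and a triple series is then estimated with Stirling's formula. The inequality $t_c<1$ is also contained in the main result of \cite{SSS}, which adds decoupling and coarse-graining to an estimate for closed dual paths at time $1$.

Here we record, for each failed attempt along a dual path, a vertex that caused the failure. Such a vertex touches no other closed bond; this is also what lies behind the {\em anomalies} of \cite{LSSST}. As a result, at time $1$ there are only three choices per step for the path and the recorded vertices together. Each recorded vertex costs a factor $1/\sqrt{10}$, whatever the shape of the path, by one application of the Cauchy--Schwarz inequality between even and odd vertices (the bipartite case of Finner's inequality \cite{Fi}).

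For the lower bound we keep from \cite{LSSST} the idea of an intermediate model built from independent blocks. There, the conclusion is drawn from the enhancement theorem of Aizenman and Grimmett \cite{AG}. We choose blocks for which a local modification in the spirit of \cite{AG} is immediate, and we replace them one at a time by blocks of critical Bernoulli percolation. Replacement arguments of this kind go back to McDiarmid \cite{Mc} and Wierman \cite{Wi}; see \cite{BJKLRT} for a recent version, and \cite{LRV,MPR} for other proofs of strict inequalities by local couplings.

Only two classical results are used without proof.
\begin{itemize}
\item[(H)] In Bernoulli bond percolation on $\LL^2$ with parameter $\frac12$, the cluster of the origin is almost surely finite (Harris \cite{Ha}).
\item[(C)] Every finite connected set $K\subset\Z^2$ is surrounded by a circuit of the dual lattice $\LL^2+(\frac12,\frac12)$ that crosses only bonds with exactly one end-vertex in $K$ (see Section 11.2 of \cite{Gr}).
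\end{itemize}

Section \ref{sec:thm} proves Theorem \ref{main} assuming two lemmas, which are proved in Section \ref{sec:lem}. The separate results of \cite{LSSST} on uniqueness and on trees are not treated here.

\section{The model on the square lattice}

\subsection{Proof of Theorem \ref{main}}\label{sec:thm}

\subsubsection{The lower bound: $t_c\geq\frac12+2^{-23}$}

Set $\delta=2^{-23}$ and $t=\frac12+\delta$. We show that $\theta(t)=0$.

The lines $x_1\pm x_2\in4\Z$ cut the plane into {\em diamonds} $\{x;\ \|x-c\|_1\leq2\}$ with centers $c\in\Z^2$, and each bond lies in exactly one diamond. A diamond has sixteen bonds: four {\em spokes} at its center, and twelve {\em outer} bonds, which join the neighbors of the center to the eight vertices on its {\em rim} (see Figure \ref{fig}). Different diamonds share only rim vertices. The spoke with the largest clock is called the {\em last spoke}.

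Call a diamond {\em sparse} if at most two of its outer bonds have $U_e\leq t$. In a sparse diamond, no neighbor of the center can block a spoke up to time $t$. So if all four spokes attempt to open by time $t$, the first three succeed and the last one fails. In every case, the last spoke of a sparse diamond is closed in $\omega_t$. Define two configurations $\xi$ and $\eta$ by
\begin{align*}
\xi_e=1&\iff U_e\leq t\mbox{ and $e$ is not the last spoke of a sparse diamond},\\
\eta_e=1&\iff U_e\leq\tfrac12.
\end{align*}
Then $\omega_t\leq\xi$, and on each diamond both $\xi$ and $\eta$ depend only on the clocks of that diamond.

For $n\geq1$, the ball $B_n=\{x;\ \|x\|_1\leq4n\}$ is a finite union of diamonds. The origin and the boundary $\partial B_n$ lie on their rims. Let $A_n$ be the set of configurations with an open path in $B_n$ from $0$ to $\partial B_n$. We claim that
\begin{equation}\label{comp}
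P(\xi\in A_n)\leq P(\eta\in A_n).
\end{equation}
This suffices, because the left-hand side is at least $\theta(t)$ and the right-hand side tends to $0$ by (H).

To prove (\ref{comp}), turn $\xi$ into $\eta$ on $B_n$ one diamond at a time. Let $\zeta$ and $\zeta'$ be the configurations just before and just after a diamond $D$, with center $c$, is changed. They agree outside $D$, while $\zeta=\xi$ and $\zeta'=\eta$ on $D$. Fix all the clocks outside $D$, and write $P_D$ for the law of the remaining sixteen. It is enough to check that
\begin{equation}\label{step}
P_D(\zeta\in A_n,\ \zeta'\notin A_n)\leq P_D(\zeta\notin A_n,\ \zeta'\in A_n).
\end{equation}
The left-hand side is at most $16\delta$, since $\zeta\leq\zeta'$ unless some clock of $D$ lies in $(\frac12,t]$.

We may assume that $A_n$ fails when all bonds of $D$ are closed and holds when they are all open, for otherwise both sides of (\ref{step}) vanish. Take a path that realizes $A_n$ when they are all open, and let $a$ and $b$ be its first and last vertices in $D$. These are rim vertices, and the open bonds outside $D$ connect $0$ to $a$ and $b$ to $\partial B_n$. In particular $a\neq b$. Choose distinct neighbors $a'$ and $b'$ of $c$, adjacent to $a$ and $b$ respectively. This is possible because every rim vertex has two choices, except the four corners of $D$, whose single choices are all different.

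Let $G$ be the event that
\begin{itemize}
\item the four spokes, $\langle a,a'\rangle$ and $\langle b,b'\rangle$ have clocks at most $\frac12$;
\item the other ten bonds of $D$ have clocks greater than $t$;
\item $\langle c,a'\rangle$ is the last spoke.
\end{itemize}
On $G$ the path $\langle a,a',c,b',b\rangle$ is open in $\eta$, so $\zeta'\in A_n$. Moreover $D$ is sparse, so $\langle c,a'\rangle$ is closed in $\xi$, and the bonds of $D$ that are open in $\xi$ connect no two rim vertices. They are therefore of no use to a path from $0$ to $\partial B_n$, and $\zeta\notin A_n$. Hence the right-hand side of (\ref{step}) is at least
\[P_D(G)=2^{-6}\,(1-t)^{10}\,\tfrac14=2^{-18}(1-2\delta)^{10}\geq2^{-19}=16\delta.\]
This proves (\ref{step}), and with it the lower bound.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\draw[gray,dotted] (-2,0)--(0,2)--(2,0)--(0,-2)--cycle;
\draw[gray] (1,0)--(2,0) (0,1)--(0,2) (0,-1)--(0,-2);
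\draw[gray] (-1,-1) rectangle (1,1);
\draw[line width=.05cm] (-2,0)--(-1,0) (0,-1)--(0,1) (0,0)--(1,0)--(1,1);
\draw[line width=.05cm,dashed] (-1,0)--(0,0);
\foreach \x/\y in {-2/0,2/0,0/2,0/-2,1/1,1/-1,-1/1,-1/-1} \fill (\x,\y) circle (0.07);
\node[left] at (-2,0) {$a$};
\node[above right] at (-1,0) {$a'$};
\node[below right] at (0,0) {$c$};
\node[below right] at (1,0) {$b'$};
\node[above right] at (1,1) {$b$};
\end{tikzpicture}
\caption{A diamond, its eight rim vertices and the event $G$. The six black bonds are open in $\eta$. The dashed one is closed in $\xi$.}\label{fig}
\end{figure}

\subsubsection{The upper bound: $t_c\leq\frac23+\frac1{\sqrt{10}}$}

Set $q=1/\sqrt{10}$ and fix $t\in(\frac23+q,1]$. Writing $\epsilon=1-t$, we have
\[\lambda:=3(q+\epsilon)<1.\]
We show that $\theta(t)>0$.

A {\em dual path} of length $n\geq1$ is a sequence $\langle x_0,\dots,x_n\rangle$ of distinct vertices of the dual lattice, each adjacent to the next. We denote by $e_i\in\E$ the bond crossed by its $i$-th step, and we call the path {\em closed} if $e_1,\dots,e_n$ are closed in $\omega_t$.

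A {\em marked path} $\gamma$ consists of a dual path, a set $I\subset\{1,\dots,n\}$ and, for each $i\in I$, an end-vertex $v_i$ of $e_i$, called the {\em mark} of $e_i$, subject to the rule
\begin{equation}\label{rule}
v_i\mbox{ is not an end-vertex of }e_j\mbox{ for any }j\in\{1,\dots,n\}\setminus\{i\}.
\end{equation}
The {\em weight} of $\gamma$ is $w(\gamma)=q^{\#I}\epsilon^{\,n-\#I}$. We say that $\gamma$ {\em occurs} if
\begin{itemize}
\item $U_{e_i}>t$ for every $i\notin I$;
\item $U_{e_i}$ is the largest of the four clocks at $v_i$ for every $i\in I$.
\end{itemize}

Every closed dual path can be marked so that it occurs. Indeed, take $I=\{i;\ U_{e_i}\leq t\}$. For $i\in I$ the attempt of $e_i$ failed, so $e_i$ has an end-vertex $v_i$ whose three other bonds opened before time $U_{e_i}$. These three bonds have smaller clocks than $e_i$. They are also open at time $t$, so none of them is an $e_j$, which gives (\ref{rule}).

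We need two estimates on marked paths, both proved in Section \ref{sec:lem}.

\begin{lemma}\label{prob}
Every marked path $\gamma$ satisfies $P(\gamma\mbox{ occurs})\leq w(\gamma)$.
\end{lemma}

\begin{lemma}\label{count}
The marked paths of length $n$ that start at a given dual vertex have total weight at most $3\lambda^n$.
\end{lemma}

Together they give, for every dual vertex $x$ and every $n\geq1$,
\begin{equation}\label{decay}
P(\mbox{a closed dual path of length $n$ starts at }x)\leq3\lambda^n.
\end{equation}

Suppose that $\theta(t)=0$. By translation invariance, all the clusters of $\omega_t$ are then almost surely finite. Given $m\geq1$, apply (C) to the union of the clusters of $(0,0),(1,0),\dots,(m,0)$. We obtain a dual circuit that surrounds these vertices and crosses only closed bonds. It visits $(n+\frac12,\frac12)$ for some $n\geq m$, and it also visits a vertex with negative first coordinate. So it contains a closed dual path of length $n$ starting at $(n+\frac12,\frac12)$. By (\ref{decay}),
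\[1\leq\sum_{n\geq m}3\lambda^n,\]
which is false for large $m$. Therefore $\theta(t)>0$, and Theorem \ref{main} follows.\qed

\subsection{Proof of the lemmas}\label{sec:lem}

\subsubsection{Proof of Lemma \ref{prob}}

For $i\in I$, let $M_i$ be the largest clock among the three bonds at $v_i$ other than $e_i$. It has density $3s^2$ on $[0,1]$, so
\[E\big[(1-M_i)^2\big]=\int_0^1 3s^2(1-s)^2\,ds=\frac1{10}=q^2.\]
By (\ref{rule}), no $M_i$ involves any of the clocks $U_{e_1},\dots,U_{e_n}$. Integrating over these $n$ independent clocks first, we get
\[P(\gamma\mbox{ occurs})=\epsilon^{\,n-\#I}\,E\Big[\prod_{i\in I}(1-M_i)\Big].\]
Split $I$ into $I_0$ and $I_1$ according to the parity of the sum of the coordinates of $v_i$. The marks are distinct by (\ref{rule}), and distinct vertices of equal parity have no bond in common. Thus the variables $(M_i)_{i\in I_0}$ are independent, and so are the variables $(M_i)_{i\in I_1}$. By the Cauchy--Schwarz inequality,
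\[E\Big[\prod_{i\in I}(1-M_i)\Big]\leq E\Big[\prod_{i\in I_0}(1-M_i)^2\Big]^{1/2}E\Big[\prod_{i\in I_1}(1-M_i)^2\Big]^{1/2}=q^{\#I},\]
which proves the lemma.\qed

\subsubsection{Proof of Lemma \ref{count}}

Write the total weight as $X_n+Y_n$, where $X_n$ comes from the paths in which $e_n$ is marked and $Y_n$ from the others. Then $X_1=8q$ and $Y_1=4\epsilon$.

Removing the last step of a marked path of length $n+1$ leaves a marked path of length $n$, so we count one-step extensions. Let $e_n=\langle u,v\rangle$. The bond $e_{n+1}$ must be one of the three other sides
\[\langle u,u'\rangle,\qquad\langle u',v'\rangle,\qquad\langle v,v'\rangle\]
of the unit square centered at $x_n$. By (\ref{rule}) its mark, if it has one, is $u'$ or $v'$. This allows at most three unmarked extensions and $1+2+1=4$ marked ones. If $e_n$ is itself marked, say at $v$, then (\ref{rule}) also excludes the side $\langle v,v'\rangle$, which leaves at most two unmarked extensions and three marked ones. Hence
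\[X_{n+1}\leq q\,(3X_n+4Y_n),\qquad Y_{n+1}\leq\epsilon\,(2X_n+3Y_n).\]
With $Z_n=2X_n+3Y_n$, these inequalities give $2X_{n+1}\leq3qZ_n$ and $3Y_{n+1}\leq3\epsilon Z_n$, so that $Z_{n+1}\leq\lambda Z_n$. Since $Z_1=16q+12\epsilon\leq6\lambda$, we conclude that $X_n+Y_n\leq Z_n/2\leq3\lambda^n$.\qed

\end{document}
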